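\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bo}{{\mathbf o}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\Xo}{X^{\mathrm{out}}}
\newcommand{\Xn}{X^{\mathrm{in}}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The regularity radius of Delone sets in $\R^3$ is $6R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

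\begin{document}

\begin{abstract}
We determine the regularity radius of Delone sets in three-dimensional Euclidean space: $\hat\rho_3=6R$. Namely, we prove that a Delone set with parameters $(r,R)$ whose $6R$-clusters are all equivalent is a regular system. The best previous upper bound was $10R$, and it is known that no multiple of $R$ below $6R$ suffices.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The forces between atoms have short range, and yet a crystal is ordered over arbitrarily large distances. The local theory of regular systems, founded by Delone, Dolbilin, Shtogrin and Galiulin~\cite{local}, looks for a geometric explanation. The positions of the atoms are represented by a Delone set $X\subset\R^d$, with packing radius $r$ and covering radius $R$. One assumes that all points of $X$ have the same surroundings up to some distance $\rho$, and asks whether $X$ must be a regular system, that is, a single orbit of a crystallographic group. The answer is positive for large $\rho$, and the least $\rho$ that always works is the \emph{regularity radius} $\hat\rho_d$. As usual in dimensions $d\le3$, we regard $\hat\rho_d$ as a multiple of $R$ that is valid for all~$r$.

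On the line and in the plane one has $\hat\rho_1=2R$ and $\hat\rho_2=4R$ (see \cite{LowerBound,DS2022}). In space, the best known estimates have been
\[6R\le\hat\rho_3\le10R.\]
The lower bound is due to Baburin et al.~\cite{LowerBound}. The proof of the upper bound was completed by Dolbilin, Garber, Leopold, Schulte and Senechal~\cite{DGLSS}. We refer to \cite{Dol2024,DGSS} for recent accounts of the problem.

In this paper we close the gap. We prove (Theorem~\ref{thm:main}) that every Delone set in $\R^3$ with mutually equivalent $6R$-clusters is a regular system, and hence that
\[\hat\rho_3=6R.\]

Section~\ref{hist} recalls how the earlier bounds were obtained and explains our approach. Section~\ref{local} contains the definitions and the results that we quote. In Section~\ref{layers} we treat all sets in which a step of length $2R$ halves the cluster group. This leaves two groups, which are the subject of Section~\ref{Dnh}. The main theorem is deduced in Section~\ref{main}.

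\section{History and plan of the proof}
\label{hist}

The known upper bounds rest on the Local Criterion of~\cite{local}. If $X$ has equivalent $2kR$-clusters and is not regular, then its cluster groups form a strictly decreasing chain
\[S_X(2R)\supsetneq S_X(4R)\supsetneq\dots\supsetneq S_X(2kR).\]
It is therefore useful to know which groups can start such a chain. Shtogrin~\cite{Sto2010} showed that $S_X(2R)$ contains no rotation of order above $6$, which gives the bound $14R$. The groups containing the central symmetry were settled by Dolbilin and Magazinov~\cite{Dol2015,DM2015}, and the polyhedral groups by Dolbilin~\cite{Dol2018}. The groups with a $6$-fold axis (a case announced in \cite{Sto2010}) and the group $D_{4d}$ were settled in~\cite{DGLSS}. The order of each remaining group has at most three prime factors, and this gives $10R$.

The bound $6R$ cannot be reached by discarding further groups, since some of the critical ones, such as $C_{4v}$, really occur~\cite{DGLSS}. We study the chain $S_X(2R)\supsetneq S_X(4R)\supsetneq S_X(6R)$ itself, and distinguish two situations.

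{\it One of the two indices is $2$.} Then a cluster has exactly two admissible continuations, and the region where they differ singles out certain facets of the Voronoi cell. We show that these facets fit together into walls that separate space, and deduce that $X$ is a stack of parallel plane layers. Thus $X$ is built like the Engel sets of~\cite{LowerBound}, which suggested this part of the proof. The plane point groups then turn out to be too small to support the chain.

{\it Both indices are at least $3$.} Then $S_X(2R)$ is $D_{3h}$ or $D_{5h}$. Here we superimpose two copies of $X$ and inspect their nearest point of disagreement, with the help of a ball of radius $R$ through that point. This device comes from the work on locally antipodal sets~\cite{Dol2015,DM2015}; we replace the central symmetry by an average over an orbit. We also examine the points at minimal distance from a given point, in the manner of \cite{Sto2010,DGLSS}.

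\section{Local theory and the regularity radius}
\label{local}

We follow the notation of~\cite{DGLSS}, including the Sch\"onflies symbols for finite subgroups of $\mathrm O(3)$. In particular, $\bx\by$ is the vector $\by-\bx$, and $B_\bx(\rho)$ is the closed ball with center $\bx$ and radius~$\rho$.

A set $X\subset\R^3$ is a \emph{Delone set with parameters $(r,R)$} if the infimum of its interpoint distances is $2r>0$, and $R$ is the least number such that every closed ball of radius $R$ meets $X$. It is a \emph{regular system} if its symmetry group is transitive on it. For $\bx\in X$, the \emph{$\rho$-cluster} is $C_\bx(\rho):=X\cap B_\bx(\rho)$ and the \emph{$\rho$-shell} is $H_\bx(\rho):=X\cap\partial B_\bx(\rho)$. An \emph{equivalence} from $C_\bx(\rho)$ to $C_{\bx'}(\rho)$ is an isometry $g$ of $\R^3$ with $g\bx=\bx'$ and $gC_\bx(\rho)=C_{\bx'}(\rho)$. The number of equivalence classes of $\rho$-clusters is denoted $N(\rho)$. The equivalences from $C_\bx(\rho)$ to itself form the \emph{cluster group} $S_\bx(\rho)$, which is finite for $\rho\ge2R$. If $N(\rho)=1$, these groups are all conjugate, and we write $S_X(\rho)$ for any of them.

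We shall use the following four results.

\begin{theorem}[Local Criterion, \cite{local}]\label{thm:local}
If $N(\rho+2R)=1$ and $S_\bx(\rho)=S_\bx(\rho+2R)$ for some $\rho>0$ and some $\bx\in X$, then $X$ is a regular system.
\end{theorem}

\begin{theorem}[\cite{Sto2010,Dol2015,Dol2018,DGLSS}]\label{thm:list}
Let $X$ be a Delone set in $\R^3$ with $N(2R)=1$ which is not a regular system. Then $S_X(2R)$ is one of the groups
\[C_n,\ C_{nv},\ D_n\ \ (n\le5),\qquad C_{nh},\ D_{nh}\ \ (n=1,3,5),\qquad S_4,\qquad D_{2d}.\]
In particular, either its order is $1,2,3,4,5,6,8$ or $10$, or it is $D_{3h}$ or $D_{5h}$.
\end{theorem}

This is the content of the table in the concluding section of~\cite{DGLSS}.

\begin{theorem}[B\"or\"oczky, \cite{Bor1986}]\label{thm:bor}
Every Delone set in $\R^3$ satisfies $R/r\ge\sqrt{5/3}$.
\end{theorem}

\begin{theorem}[\cite{LowerBound}]\label{thm:lower}
For every $c<6$ there is a Delone set in $\R^3$ with $N(cR)=1$ which is not a regular system.
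\end{theorem}

{\it In all proofs we scale $X$ so that $2R=1$.} The radii $2R,4R,6R$ then become $1,2,3$.

Let $V_\bp$ be the closed Voronoi cell of $\bp\in X$, and put $V(Z):=\bigcup_{\bp\in Z}V_\bp$ for $Z\subseteq X$. Two distinct points of $X$ are \emph{neighbors} if their cells intersect. Since $V_\bp\subseteq B_\bp(\frac12)$, neighbors are at distance at most $1$. A point of $B_\bp(\frac12)$ lies in $V_\bp$ exactly when no point of $C_\bp(1)$ is closer to it than $\bp$. Hence an equivalence $g$ from $C_\bp(1)$ to $C_{\bp'}(1)$ maps $V_\bp$ onto $V_{\bp'}$, the neighbors $\bq$ of $\bp$ onto those of $\bp'$, and $V_\bp\cap V_\bq$ onto $V_{\bp'}\cap V_{g\bq}$.

For subsets of $X$, the words \emph{path} and \emph{connected} refer to the neighbor relation. The points whose cells meet a given segment form a connected set. So $X$ is connected, and two points at distance at most $t$ are joined by a path whose length is bounded in terms of $t$ and $r$.

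By a \emph{copy} of $X$ we mean an image $Y\ne X$ of $X$ under an isometry. Given a copy $Y$, we write
\[\Delta:=X\sd Y,\qquad f(\bc):=\operatorname{dist}(\bc,\Delta)\quad(\bc\in\R^3),\]
where $\sd$ is the symmetric difference. The function $f$ is $1$-Lipschitz, and $X$ and $Y$ agree in $B_\bc(\rho)$ if and only if $f(\bc)>\rho$.

\begin{lemma}\label{lem:copy}
Suppose that $N(3)=1$.
\begin{enumerate}
\item[(a)] If $X$ is not regular, then there are a copy $Y$ and a point $\bx\in X$ with $f(\bx)>3$.
\item[(b)] Let $Y$ be any copy, let $j\in\{1,2\}$, and let $\bp\in X$ satisfy $j<f(\bp)\le j+1$. Then $Y\cap B_\bp(j+1)=kC_\bp(j+1)$ for some $k\in S_\bp(j)\setminus S_\bp(j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\bx',\bx\in X$ such that no symmetry of $X$ maps $\bx'$ to $\bx$. Take $Y=gX$, where $g$ is an equivalence from $C_{\bx'}(3)$ to $C_\bx(3)$.

(b) We have $\bp\in Y$, and all $(j+1)$-clusters of $X$ and $Y$ are equivalent. So the equation holds for some isometry $k$ fixing $\bp$. Since $X$ and $Y$ agree in $B_\bp(j)$ but not in $B_\bp(j+1)$, this isometry lies in $S_\bp(j)$ but not in $S_\bp(j+1)$.
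\end{proof}

\section{Cluster groups of index two}
\label{layers}

\begin{theorem}\label{thm:index2}
Let $X$ be a Delone set in $\R^3$ with $N(6R)=1$. If one of the indices $[S_X(2R):S_X(4R)]$ and $[S_X(4R):S_X(6R)]$ equals $2$, then $X$ is a regular system.
\end{theorem}

Throughout this section we assume that $N(3)=1$, that $[S_X(j):S_X(j+1)]=2$ for a fixed $j\in\{1,2\}$, and that $X$ is not regular. We first describe the structure of $X$ and then derive a contradiction.

For $\bp\in X$, the orbit of $C_\bp(j+1)$ under $S_\bp(j)$ consists of two sets, $C_\bp(j+1)$ itself and a second set $C^*_\bp$. Put $\Delta_\bp:=C_\bp(j+1)\sd C^*_\bp$. An equivalence from $C_\bp(j)$ to $C_{\bp'}(j)$ is an element of $S_\bp(j)$ followed by an equivalence of $(j+1)$-clusters. Therefore it maps the unordered pair $\{C_\bp(j+1),C_\bp^*\}$ onto $\{C_{\bp'}(j+1),C_{\bp'}^*\}$, and $\Delta_\bp$ onto $\Delta_{\bp'}$.

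\begin{definition}\label{def:outer}
A neighbor $\bu$ of $\bp$ is \emph{outer} if $B_\bu(j)$ meets $\Delta_\bp$. A neighbor $\bq$ of $\bp$ is \emph{linked} to $\bp$ if it is not outer, and $V_\bp\cap V_\bq\cap V_\bu\ne\emptyset$ for some outer neighbor $\bu$ of $\bp$.
\end{definition}

Both notions are preserved by equivalences of $j$-clusters.

\begin{lemma}\label{lem:link}
Let $Y$ be a copy of $X$, and let $\bp\in X$ satisfy $j<f(\bp)\le j+1$. Then a neighbor $\bu$ of $\bp$ is outer if and only if $f(\bu)\le j$. If $\bq$ is linked to $\bp$, then $j<f(\bq)\le j+1$ and $\bp$ is linked to $\bq$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:copy}(b) we have $Y\cap B_\bp(j+1)=C^*_\bp$, so $\Delta\cap B_\bp(j+1)=\Delta_\bp$. The first claim follows because $B_\bu(j)\subseteq B_\bp(j+1)$. Now let $\bq$ and $\bu$ be as in Definition~\ref{def:outer}. They are neighbors, so $j<f(\bq)\le f(\bu)+1\le j+1$. By the first claim applied to $\bq$, its neighbor $\bu$ is outer and its neighbor $\bp$ is not. Hence $\bp$ is linked to $\bq$.
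\end{proof}

For every $\bp\in X$ there is a copy as in the lemma, namely $Y=kX$ with $k\in S_\bp(j)\setminus S_\bp(j+1)$. Thus being linked is a symmetric relation. The classes of the equivalence relation that it generates will be called \emph{layers}. They are connected and partition $X$.

If $j<f\le j+1$ holds at one point of a layer $L$, then by Lemma~\ref{lem:link} it holds on all of~$L$. Consequently, an outer neighbor of a point of $L$ does not belong to $L$, and is outer for every point of $L$ of which it is a neighbor. We call a neighbor of $\bp$ \emph{inner} if it is not outer and does not belong to the layer of $\bp$.

\begin{lemma}\label{lem:extend}
Let $g$ be an equivalence from $C_\bp(2)$ to $C_{\bp'}(2)$. Then $g$ maps the layer $L$ of $\bp$ onto the layer of $\bp'$. For every $\bq\in L$, it maps $C_\bq(2)$ onto $C_{g\bq}(2)$, and the outer and the inner neighbors of $\bq$ onto those of $g\bq$. Moreover, every point of $X$ has an outer and an inner neighbor.
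\end{lemma}

\begin{proof}
Let $\bq$ be linked to $\bp$, so that $g\bq$ is linked to $\bp'$. Since $\bq$ is not outer, both $C_\bp(j+1)$ and $C^*_\bp$ intersect $B_\bq(j)$ in $C_\bq(j)$. The same holds for $\bp'$ and $g\bq$. Hence $gC_\bq(j)=C_{g\bq}(j)$.

If $j=1$, it follows that $gC_\bq(2)$ is $C_{g\bq}(2)$ or $C^*_{g\bq}$. Let $\bu$ be a common outer neighbor of $\bp$ and $\bq$. As $C_\bu(1)\subseteq C_\bp(2)$, we have $gC_\bu(1)=C_{g\bu}(1)$. On the other hand, $g\bu$ is an outer neighbor of $g\bq$, so $C^*_{g\bq}\cap B_{g\bu}(1)\ne C_{g\bu}(1)$. Thus $gC_\bq(2)=C_{g\bq}(2)$ for both values of $j$. The claims about $g$ now follow by induction along chains of linked points, applied to $g$ and to $g^{-1}$.

Take $Y$ and $\bx$ as in Lemma~\ref{lem:copy}(a), and join $\bx$ by a path to a point of $X$ within distance $\frac12$ of $\Delta$. Along this path $f$ falls from above $3$ to at most $\frac12$, in steps of size at most $1$. So there are neighbors $\bp,\bu$ with $f(\bu)\le j<f(\bp)\le j+1$, and $\bu$ is an outer neighbor of $\bp$. There are also neighbors $\bw,\by$ with $j<f(\bw)\le j+1<f(\by)$, and $\by$ is an inner neighbor of $\bw$, because $f\le j+1$ on the layer of $\bw$. Since $N(2)=1$, every point has neighbors of both kinds.
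\end{proof}

\begin{lemma}\label{lem:sides}
For each layer $L$, the set $X\setminus L$ is the disjoint union of two sets $\Xo$ and $\Xn$, called the \emph{sides} of $L$, with the following properties.
\begin{enumerate}
\item[(a)] The outer neighbors of points of $L$ lie in $\Xo$, and the inner neighbors lie in $\Xn$.
\item[(b)] No point of $\Xo$ is a neighbor of a point of $\Xn$.
\item[(c)] Each side contains points arbitrarily far from $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We adapt the standard argument that a closed surface separates a simply connected space. The nerve of the covering of $\R^3$ by the Voronoi cells is contractible, by the nerve theorem~\cite[Section~10]{Bj}. Its edges are the pairs of neighbors. Define a $1$-cochain $\omega$ with values in $\Z/2\Z$ by giving the value $1$ exactly to the edges that join a point of $L$ to one of its outer neighbors.

Suppose that a triangle $\{\bp,\bq,\bu\}$ of the nerve has such an edge, say $\bp\in L$ and $\bu$ is outer. By Definition~\ref{def:outer}, either $\bq$ is an outer neighbor of $\bp$, or $\bq\in L$. In both cases exactly two edges of the triangle have the value $1$. So $\omega$ is a cocycle, and hence the coboundary of a function $\chi\colon X\to\Z/2\Z$. This function is constant on $L$, and we may assume that it vanishes there. The sets $\Xo:=\chi^{-1}(1)$ and $\Xn:=\chi^{-1}(0)\setminus L$ satisfy (a) and (b). They are non-empty by Lemma~\ref{lem:extend}.

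By (b), every connected set disjoint from $L$, and in particular every other layer, lies in one side of $L$. Let $Z_0$ be a side of $L$, and choose a layer $L_1\subseteq Z_0$. The set $X\setminus Z_0$ is connected, because a shortest path from one of its points to $L$ avoids $Z_0$. So it lies in one side of $L_1$. The other side $Z_1$ of $L_1$ is contained in $Z_0$, and every path from $Z_1$ to $X\setminus Z_0$ meets $L_1$. Repeating this step, we obtain distinct layers $L_1,L_2,\dots$ with non-empty sides $Z_1\supset Z_2\supset\dots$, such that every path from $Z_m$ to $L$ meets each of $L_1,\dots,L_m$. This proves (c).
\end{proof}

\begin{lemma}\label{lem:planes}
The layers are Delone sets in parallel planes, which we call horizontal. They can be numbered $L_i$, $i\in\Z$, so that their heights are strictly increasing and every point of $L_i$ has a neighbor in $L_{i-1}$ and a neighbor in $L_{i+1}$. An equivalence between $2$-clusters centered in the same layer preserves the height of every point of $\R^3$.
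\end{lemma}

\begin{proof}
Fix a layer $L$. Let $\Gamma$ be the group of all isometries $g$ such that $gL=L$ and $gC_\bq(2)=C_{g\bq}(2)$ for all $\bq\in L$. By Lemma~\ref{lem:extend}, $\Gamma$ contains every equivalence between $2$-clusters centered in $L$, and so is transitive on $L$. It is discrete, since it preserves the discrete three-dimensional set $\bigcup_{\bq\in L}C_\bq(2)$. By Bieberbach's theorem on discrete groups of isometries~\cite[Section~5.4]{Rat}, $\Gamma$ preserves an affine subspace $E$ and acts on it with compact quotient. Thus each of $L$ and $E$ lies within a bounded distance of the other.

For large $t$, the set $\Omega:=\{\bc\in\R^3:\operatorname{dist}(\bc,E)>t\}$ misses $V(L)$. It is therefore covered by the disjoint closed sets $V(\Xo)$ and $V(\Xn)$, and it meets both of them by Lemma~\ref{lem:sides}(c). So $\Omega$ is non-empty and disconnected. Hence $E$ is a plane, and of the two half-spaces that make up $\Omega$, one lies in $V(\Xo)$ and the other in $V(\Xn)$.

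Let $U^{\rm out}\subseteq V(\Xo)$ and $U^{\rm in}\subseteq V(\Xn)$ be the components of $\R^3\setminus V(L)$ that contain these half-spaces. The group $\Gamma$ preserves $V(L)$. It also preserves the wall $F:=V(L)\cap V(\Xo)$, which is the union of the sets $V_\bp\cap V_\bu$ with $\bp\in L$ and $\bu$ an outer neighbor of $\bp$. The boundary of $U^{\rm out}$ is a non-empty subset of $F$, whereas the boundary of $U^{\rm in}$ misses $F$. Hence no element of $\Gamma$ interchanges the two half-spaces. It follows that $\Gamma$ preserves every plane parallel to $E$, and that $L$ is a Delone set in such a plane.

Any other layer lies in one side of $L$, so it cannot meet both half-spaces of $\Omega$. Thus its plane is parallel to $E$ as well. Each layer now has an \emph{upper} side, which contains all sufficiently high points of $X$, and a \emph{lower} side, which contains all sufficiently low points.

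Write $L<L'$ if $L'$ lies in the upper side of $L$. In this case the union of $L$ and its lower side is connected, misses $L'$, and contains arbitrarily low points, so it lies in the lower side of $L'$. The same holds with ``upper'' and ``lower'' interchanged. It follows that $<$ is a linear order. If $L<L'<L''$, then $L$ and $L''$ lie in different sides of $L'$, so no point of $L$ is a neighbor of a point of $L''$. Every point has a neighbor in each side of its layer, and $X$ is connected. Hence the layers form a sequence $\dots<L_{-1}<L_0<L_1<\dots$, and each point of $L_i$ has neighbors in $L_{i-1}$ and in $L_{i+1}$, and none outside $L_{i-1}\cup L_i\cup L_{i+1}$.

Finally, since Voronoi cells are bounded, each point has a strictly higher and a strictly lower neighbor. So the height of $L_i$ lies strictly between those of $L_{i-1}$ and $L_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index2}]
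Every point of $L_{i-2},\dots,L_{i+2}$ is within distance $2$ of $L_i$. Let $g$ be an equivalence from $C_\bp(2)$ to $C_{\bp'}(2)$, where $\bp\in L_i$ and $\bp'\in L_{i'}$. By Lemma~\ref{lem:extend}, $g$ maps $L_i$ onto $L_{i'}$, and it maps the points of $X$ within distance $2$ of $L_i$ onto those within distance $2$ of $L_{i'}$. It takes horizontal planes to horizontal planes, and preserves or reverses their order. Hence there is a sign $\varepsilon=\pm1$ such that
\begin{equation}\label{eq:window}
gL_{i+m}=L_{i'+\varepsilon m}\qquad(|m|\le2).
\end{equation}

For $k=0,1,2$, let $\Gamma_i^k$ be the group of height-preserving isometries that map each of the layers $L_{i-k},\dots,L_{i+k}$ onto itself. Let $\Gamma^\infty$ be the group of those that preserve all layers. For $\bp\in L_i$, denote the stabilizers of $\bp$ in these groups by $G^k_\bp$ and $G^\infty_\bp$. By \eqref{eq:window} and Lemma~\ref{lem:planes}, for each $k\le2$ the group $\Gamma_i^k$ is transitive on $L_i$, and $g$ conjugates $G^k_\bp$ to $G^k_{\bp'}$. Moreover, $S_\bp(2)\subseteq G^2_\bp$.

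We claim that
\begin{equation}\label{eq:chain}
G_\bp^0\supsetneq G_\bp^1\supsetneq G_\bp^2\supsetneq G_\bp^\infty .
\end{equation}
Since $X$ is not regular, Theorem~\ref{thm:local} gives $G^\infty_\bp\subseteq S_\bp(3)\subsetneq S_\bp(2)\subseteq G^2_\bp$, which proves that the last inclusion is strict. For the other two we imitate the proof of the Local Criterion. Suppose that $G^k_\bp=G^{k+1}_\bp$ with $k\in\{0,1\}$. Then this holds at every point, and transitivity gives $\Gamma_i^k=\Gamma_i^{k+1}\subseteq\Gamma_{i\pm1}^k$ for all $i$. So all the groups $\Gamma_i^k$ coincide, and they equal $\Gamma^\infty$. But then $G^2_\bp=G^\infty_\bp$, which we have excluded.

The group $\Gamma_i^0$ is a plane crystallographic group, so its point group has order $1,2,3,4,6,8$ or $12$. The stabilizer $G^0_\bp$ embeds in the point group, and by \eqref{eq:chain} its order has at least three prime factors. Hence $G^0_\bp$ has order $8$ or $12$ and is isomorphic to the whole point group, and each index in \eqref{eq:chain} is $2$ or $3$. It follows that $L_i=\bp+\Lambda_i$, where the translation lattice $\Lambda_i$ of $\Gamma_i^0$ is square or hexagonal. The lattices $\Lambda_i$ are congruent to each other.

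Since $[\Gamma_i^0:\Gamma_i^1]=[G^0_\bp:G^1_\bp]\le3$, the lattice $\Lambda_i\cap\Lambda_{i+1}$ has index at most $3$ in $\Lambda_i$. Let $\be_1,\be_2$ be a basis of $\Lambda_i$ consisting of shortest vectors. Two of $\mathbf 0,\be_1,\be_2,\be_1+\be_2$ lie in the same coset, so $\Lambda_{i+1}$ contains one of $\be_1,\be_2,\be_1\pm\be_2$. Each of these is a shortest or second shortest non-zero vector, and a square or hexagonal lattice of given size is determined by any such vector. So all $\Lambda_i$ are one and the same lattice $\Lambda$.

Let $P$ be the point group of $\Lambda$. Let $\bv_i\in\R^2/\Lambda$ be the horizontal shift from $L_i$ to $L_{i+1}$, and let $P_i$ be its stabilizer in $P$. If we identify isometries with their linear parts, then for $\bp\in L_i$,
\[G^0_\bp=P,\qquad G^1_\bp=P_{i-1}\cap P_i=:K_i,\qquad G_\bp^\infty=\bigcap_{m\in\Z}K_m .\]
The horizontal linear part of an equivalence of $2$-clusters preserves $\Lambda$, so the subgroups $K_m$ are conjugate in $P$. Therefore $G^\infty_\bp$ contains the kernel $K$ of the action of $P$ on the cosets of~$K_i$. There are at most three cosets, so $[K_i:K]\le2$. Thus $[G^1_\bp:G^\infty_\bp]\le2$, contrary to \eqref{eq:chain}.
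\end{proof}

\section{The groups $D_{3h}$ and $D_{5h}$}
\label{Dnh}

The group $D_{nh}$, of order $4n$, is the symmetry group of a right prism over a regular $n$-gon. For $n=3$ and $n=5$ we prove the following.

\begin{theorem}\label{thm:Dnh}
Let $X$ be a Delone set in $\R^3$ with $N(6R)=1$. If $S_X(2R)$ is $D_{3h}$ or $D_{5h}$, then $X$ is a regular system.
\end{theorem}

Throughout this section we assume that $N(3)=1$, that $S_X(1)=D_{nh}$ with $n\in\{3,5\}$, and that $X$ is not regular. We fix $Y$ and $\bx$ as in Lemma~\ref{lem:copy}(a). The minimal distance $s:=2r$ is attained at every point of $X$, and Theorem~\ref{thm:bor} gives
\begin{equation}\label{eq:s}
s\le\sqrt{3/5}<0.775 .
\end{equation}

The \emph{axis} of $\bp\in X$ is the $n$-fold axis of $S_\bp(1)$, and the \emph{equatorial plane} is the plane through $\bp$ perpendicular to it. We call $H_\bp(s)$ the \emph{first shell} of $\bp$, and its points on the axis, if any, the \emph{poles} of $\bp$. Any two points of the first shell subtend an angle of at least $60^\circ$ at $\bp$. The same terms apply to $Y$.

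\begin{lemma}\label{lem:shell}
\begin{enumerate}
\item[(a)] The first shell of $\bp$ determines the axis of $\bp$.
\item[(b)] Let $\bq\in H_\bp(s)$ not be a pole, and let $\theta\le90^\circ$ be the angle between the axis and the line $\overline{\bp\bq}$. Then $2\sin\theta\sin\frac\pi n\ge1$, and either $\theta=90^\circ$ or $\theta\le60^\circ$.
\item[(c)] If $\theta\le60^\circ$, then $\bq$ is a vertex of a right prism over a regular $n$-gon whose vertices all lie in $H_\bp(s)$. For every $\bc\in\R^3$ with $|\bp\bc|\ge2$, some vertex $\bq'$ of this prism satisfies $|\bq'\bc|^2\le|\bp\bc|^2-s/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Compose the $n$-fold rotation with the reflection in the equatorial plane and with the central symmetry in $\bp$. As $n$ is odd, the result is a rotation of order $2n\ge6$ about the axis. It preserves the union of the first shell and its image under the central symmetry. If this union is collinear, it spans the axis. Otherwise its rotation group is finite, and a finite rotation group has at most one axis of order at least $6$.

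(b) The rotations of $\bq$ about the axis form a regular $n$-gon with side $2s\sin\theta\sin\frac\pi n\ge s$. If $\theta<90^\circ$, then the distance from $\bq$ to its mirror image in the equatorial plane is $2s\cos\theta\ge s$.

(c) The prism is spanned by this $n$-gon and its mirror image. Let $\beta\le90^\circ$ be the angle between the axis and the line $\overline{\bp\bc}$. In the base nearer to $\bc$, choose a vertex $\bq'$ whose azimuth differs from that of $\bc$ by at most $\frac\pi n$. Then, by (b),
\[\cos\angle\,\bq'\bp\bc\ \ge\ \cos\beta\cos\theta+\sin\beta\sin\theta\cos\tfrac\pi n\ \ge\ \min\{\tfrac12,\tfrac12\cot\tfrac\pi n\}\ \ge\ \tfrac1{2\sqrt3}.\]
Hence $|\bq'\bc|^2\le|\bp\bc|^2+s^2-2s/\sqrt3$, and the claim follows from \eqref{eq:s}.
\end{proof}

Our main tool is an averaging inequality. Suppose that $\bp_1,\dots,\bp_m\in\Delta$ are all at distance $\rho$ from a point $\bw$, and that their centroid is $\bw+\bv$. Averaging the inequalities $f(\bc)^2\le|\bc\bp_i|^2$, we obtain
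\begin{equation}\label{eq:avg}
f(\bc)^2\le|\bc\bw|^2+\rho^2+2\langle\bc\bw,\bv\rangle\qquad\text{for all }\bc\in\R^3 .
\end{equation}
Call a point $\bw\in X\cap Y$ \emph{exposed} if $|\bc\bw|^2+f(\bw)^2<f(\bc)^2$ for some $\bc\in\R^3$. By \eqref{eq:avg}, if $\bw$ is exposed, then the set of points of $\Delta$ nearest to $\bw$ cannot be invariant under a finite group of isometries whose only fixed point is $\bw$.

\begin{lemma}\label{lem:exposed}
If $\bw$ is exposed and $f(\bw)\le1$, then $\bw$ has different axes in $X$ and in $Y$, and $f(\bw)=s$.
\end{lemma}

\begin{proof}
If the axes coincide, then the $1$-clusters of $\bw$ in $X$ and in $Y$ are both invariant under the group $C_{nh}$ with this axis, and so is $\Delta\cap B_\bw(1)$. This is impossible, because $C_{nh}$ fixes only $\bw$. By Lemma~\ref{lem:shell}(a), the first shells of $\bw$ in $X$ and in $Y$ are therefore different, which means that $f(\bw)=s$.
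\end{proof}

Let $\bz$ be a point of $\Delta$ nearest to $\bx$, and let $\bo$ be the point of the segment $[\bx,\bz]$ at distance $3$ from $\bz$. Then $f(\bo)=3$.

\begin{lemma}\label{lem:u}
There is a point $\bu\in X\cap Y$ with the following properties, where $a:=|\bo\bu|$, and $\Sigma$ and $\Sigma'$ are the first shells of $\bu$ in $X$ and in $Y$.
\begin{enumerate}
\item[(a)] We have $a>2$ and $a^2\le9-5s^2$. The axes of $\bu$ in $X$ and in $Y$ are different, and $\Sigma\neq\Sigma'$.
\item[(b)] Every $\bq\in\Sigma$ with $|\bo\bq|<a$ is exposed and satisfies $1<f(\bq)\le2s$.
\item[(c)] Every $\bq\in\Sigma\cup\Sigma'$ with $|\bo\bq|^2\le a^2+3s^2$ lies in $\Sigma\cap\Sigma'$.
\item[(d)] Neither $\Sigma$ nor $\Sigma'$ is centrally symmetric about $\bu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bz'$ be the point of $[\bo,\bz]$ at distance $1$ from $\bz$. One of $X$ and $Y$ does not contain~$\bz$. This set has a point $\bu_0$ in the closed ball with diameter $[\bz,\bz']$. Put $t:=|\bz\bu_0|$, so that $0<t\le1$ and $\langle\bz\bu_0,\bz\bz'\rangle\ge t^2$. Then
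\[|\bo\bu_0|^2=9+t^2-6\langle\bz\bu_0,\bz\bz'\rangle\le9-5t^2 .\]
Hence $\bu_0\in X\cap Y$, and since $f(\bu_0)\le t$, this point is exposed. Lemma~\ref{lem:exposed} gives $s=f(\bu_0)\le t$.

Among the points of $X\cap Y$ at which $f=s$, let $\bu$ be one nearest to $\bo$. Then $a^2\le9-5s^2$ and $a\ge f(\bo)-f(\bu)=3-s>2$. In particular $\bu$ is exposed, and (a) follows from Lemma~\ref{lem:exposed}.

A point $\bq$ as in (b) lies in $X\cap Y$ and satisfies $f(\bq)\le f(\bu)+s=2s$. So $|\bo\bq|^2+f(\bq)^2<9$, and $\bq$ is exposed. By the choice of $\bu$ we have $f(\bq)\ne s$, and Lemma~\ref{lem:exposed} gives $f(\bq)>1$.

Part (c) holds because $a^2+3s^2<9=f(\bo)^2$. For (d), note that $\Sigma$ and $\Sigma'$ are congruent by an isometry fixing $\bu$. If they were centrally symmetric, then $\Sigma\sd\Sigma'$ would contain an antipodal pair. One point $\bq$ of the pair would satisfy $|\bo\bq|^2\le a^2+s^2$, contrary to (c).
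\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dnh}]
We keep the notation of Lemma~\ref{lem:u}. By Theorems~\ref{thm:local} and~\ref{thm:index2}, both $[S_X(1):S_X(2)]$ and $[S_X(2):S_X(3)]$ are at least $3$. So if $n=3$, then $S_X(2)$ has order $3$ or $4$. We obtain a contradiction in each of the three resulting cases.

\smallskip
{\bf Case 1.} $n=5$.

By Lemma~\ref{lem:shell}(b), the points of $\Sigma$ off the axis have $\sin\theta>0.85$. They form regular pentagons around the axis. If two such pentagons lay in the same closed half-space bounded by the equatorial plane, they would have vertices whose azimuths differ by at most $36^\circ$. These vertices would subtend an angle with cosine at least $0.85^2\cos36^\circ>\frac12$, which is impossible. Also, $\Sigma$ does not consist of the poles alone, by Lemma~\ref{lem:u}(d). So, apart from possible poles, $\Sigma$ is either one equatorial pentagon or one pentagonal prism. The congruent set $\Sigma'$ has the same form.

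In the first case, two consecutive vertices of the pentagon lie in the closed half-space $\{\bq:\langle\bu\bq,\bu\bo\rangle\ge0\}$. By Lemma~\ref{lem:u}(c) they belong to $\Sigma'$. They subtend $72^\circ$ at $\bu$, so neither is a pole in $\Sigma'$. Hence they span the equatorial plane of $\bu$ in both $X$ and $Y$, contrary to Lemma~\ref{lem:u}(a).

In the second case, the side $b$ of the bases satisfies $b\le2s\sin60^\circ\sin36^\circ<1.02s<1$. By Lemmas~\ref{lem:shell}(c) and~\ref{lem:u}(b), some vertex $\bq$ of the prism has $f(\bq)>1$. Thus $\bq$ and the two adjacent vertices of its base belong to $\Sigma'$. Now, two points of $\Sigma'$ at distance $b$ must be the ends of an edge of its prism. Indeed, all other distances in $\Sigma'$ are at least $\sqrt2\,s$, except for the distance $2s\sin\frac\theta2$ from a pole to the nearer base; and if there are poles, then $\theta=60^\circ$, so this distance is $s<b$. Two edges of a right prism make an angle of $108^\circ$ only if they lie in one base. Hence our three points lie in a base of $\Sigma'$, and again the two axes coincide.

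\smallskip
{\bf Case 2.} {\it $n=3$ and $S_X(2)$ has order $4$.}

Let $\bw$ be a point of $X$ within distance $\frac12$ of the midpoint of $[\bo,\bz]$. Then $|\bo\bw|\le2$ and $|\bz\bw|\le2$, so $1\le f(\bw)\le2$. Moreover,
\[|\bo\bw|^2+f(\bw)^2\le|\bo\bw|^2+|\bz\bw|^2\le5 .\]
Thus $\bw$ is exposed, and since $s<1$, Lemma~\ref{lem:exposed} shows that $f(\bw)>1$.

Put $A:=C_\bw(2)$. The three cosets of $S_\bw(2)$ in $S_\bw(1)$ are represented by the rotations about the axis. So by Lemma~\ref{lem:copy}(b), there is a rotation $\tau$ of order $3$ such that $D:=\Delta\cap B_\bw(2)$ equals $A\sd\tau A$. The reflection $\eta$ in the equatorial plane is a central involution of $D_{3h}$, so it lies in the Sylow $2$-subgroup $S_\bw(2)$. Therefore $\eta D=D$. Also,
\[D=(\tau A\sd\tau^2A)\sd(\tau^2A\sd A)\subseteq\tau D\cup\tau^2D .\]
Hence, if $\bp$ is a point of $D$ nearest to $\bw$, then $D$ also contains a point $\bp'\in\{\tau\bp,\tau^2\bp\}$. The centroid of $\bp,\bp',\eta\bp,\eta\bp'$ is at distance at most $\frac12f(\bw)$ from $\bw$. Now \eqref{eq:avg} gives
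\[9\le|\bo\bw|^2+f(\bw)^2+|\bo\bw|\,f(\bw)\le\tfrac32\cdot5,\]
which is false.

\smallskip
{\bf Case 3.} {\it $n=3$ and $S_X(2)$ has order $3$.}

Now $S_\bw(2)$ is the group $C_3$ of rotations about the axis of $\bw$, and $S_\bw(3)$ is trivial. We begin with three observations.
\begin{enumerate}
\item[(i)] If $\bw\in X$ and $1<f(\bw)\le2$, then $\Delta\cap B_\bw(2)$ is invariant under $C_3$.
\item[(ii)] At all exposed points $\bw$ with $1<f(\bw)\le2$, the function $f$ has the same value $\lambda$.
\item[(iii)] At all points $\bp\in X$ with $2<f(\bp)\le3$, the function $f$ has the same value.
\end{enumerate}
For (i) and (ii), put $A:=C_\bw(2)$. By Lemma~\ref{lem:copy}(b) we have $\Delta\cap B_\bw(2)=A\sd kA$ with $k\in D_{3h}\setminus C_3$. Since $C_3$ is normal and $k^2\in C_3$, this set is invariant under the group generated by $C_3$ and $k$, which is $C_{3v}$, $C_{3h}$ or $D_3$. The last two fix only $\bw$. So if $\bw$ is exposed, then $k$ lies in the coset $C_{3v}\setminus C_3$. This determines $kA$, and hence $f(\bw)$, in terms of $A$ alone, and (ii) follows from $N(2)=1$. For (iii), put $A:=C_\bp(3)$. Then $\Delta\cap B_\bp(3)$ is $A\sd\tau A$ or $A\sd\tau^{-1}A$, where $\tau$ generates $C_3$. These two sets are rotations of each other about the axis, and $N(3)=1$.

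\smallskip
{\bf Subcase 3a.} {\it $\Sigma$ contains the poles.}

If $\bq$ is a pole of a point $\bp$, then the $3$-fold rotation in $S_\bp(2)$ fixes $\bq$ and preserves $C_\bq(1)\subseteq C_\bp(2)$. So $\bp$ is a pole of $\bq$. This holds in $Y$ as well as in $X$.

Suppose that a pole $\bq\in\Sigma$ has $|\bo\bq|<a$. By Lemma~\ref{lem:u}(b) we have $f(\bq)>1$, so the line $\overline{\bu\bq}$ is the axis of $\bq$ in both $X$ and $Y$. Then it is also the axis of $\bu$ in both, contrary to Lemma~\ref{lem:u}(a). Thus both poles are at distance at least $a$ from $\bo$. Their squared distances from $\bo$ add up to $2a^2+2s^2$, so by Lemma~\ref{lem:u}(c) both belong to $\Sigma'$.

Hence $\Sigma'$ contains an antipodal pair off its own axis. Applying the $3$-fold rotation and the equatorial reflection of $\Sigma'$ to this pair, we find a regular hexagon in $\Sigma'$, centered on the axis. Its side is at least $s$, so it is equatorial. The set $\Sigma'$, being congruent to $\Sigma$, also contains its two poles. Every point of the sphere is at angular distance less than $60^\circ$ from one of these eight points. So they form all of $\Sigma'$, contrary to Lemma~\ref{lem:u}(d).

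\smallskip
{\bf Subcase 3b.} {\it $\Sigma$ lies in the equatorial plane.}

Then $\Sigma$ is a regular triangle or a regular hexagon, and Lemma~\ref{lem:u}(d) excludes the hexagon. The squared distances of the three vertices from $\bo$ add up to $3a^2+3s^2$. If all three were at least $a^2$, then Lemma~\ref{lem:u}(c) would give $\Sigma=\Sigma'$. So some vertex $\bq$ has $|\bo\bq|<a$, and thus $1<f(\bq)\le2$.

Two distinct regular triangles centered at $\bu$ share at most one vertex. So the other two vertices $\bp_1,\bp_2$ of $\Sigma$ lie in $\Delta$. They are at distance $\sqrt3\,s<2$ from $\bq$. Their midpoint is on the line $\overline{\bq\bu}$, which lies in the equatorial plane of $\bq$ because $\bu\in H_\bq(s)$. By (i), the rotations of $\bp_1,\bp_2$ about the axis of $\bq$ lie in $\Delta$, and the centroid of these points is $\bq$. Now \eqref{eq:avg} gives $9\le|\bo\bq|^2+3s^2<9$, a contradiction.

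\smallskip
{\bf Subcase 3c.} {\it $\Sigma$ contains a prism and no poles.}

By Lemma~\ref{lem:shell}(c), some $\bq\in\Sigma$ has $|\bo\bq|<a$. By Lemma~\ref{lem:u}(b) and (ii), $f(\bq)=\lambda$. The distinct sets $\Sigma$ and $\Sigma'$ have the same cardinality and the same centroid $\bu$, so $\Sigma\setminus\Sigma'$ contains at least two points. These subtend at least $60^\circ$ at $\bu$, so one of them is at angular distance at most $150^\circ$ from $\bq$. Hence
\[\lambda\le2s\sin75^\circ<1.94\,s .\]

Let $\bp\in X$ satisfy $f(\bp)\ge2$. Applying Lemma~\ref{lem:shell}(c) with $\bc$ a point of $\Delta$ nearest to $\bp$, we find a point of $H_\bp(s)$ at which $f^2$ is smaller by at least $s/3$. Starting from $\bx$ and repeating this step, we reach points $\bx'$ and $\by\in H_{\bx'}(s)$ with $f(\bx')>3\ge f(\by)$. Since $f(\by)>3-s>2$, one more step gives $\bw\in H_\by(s)$ with $f(\bw)<f(\by)$. By (iii) we have $f(\bw)\le2$, and also $f(\bw)>3-2s>1$. Furthermore, $|\bx'\bw|^2+f(\bw)^2\le4s^2+4<9$, so $\bw$ is exposed. Thus $f(\bw)=\lambda$.

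By (i), $\Delta$ contains a $C_3$-orbit at distance $\lambda$ from $\bw$, and the centroid of this orbit lies on the axis of $\bw$. The point $\by\in H_\bw(s)$ is not a pole. So by Lemma~\ref{lem:shell}(b), the angle $\theta$ between $\overline{\bw\by}$ and the axis has $\cos\theta\le\sqrt{2/3}$. Now \eqref{eq:avg} gives
\[f(\by)^2\le s^2+\lambda^2+2\sqrt{2/3}\,s\lambda<(1+3.77+3.17)\,s^2<8s^2 .\]
Finally, by \eqref{eq:s},
\[3<f(\bx')\le f(\by)+s<(1+\sqrt8)\sqrt{3/5}<2.97 .\]
This contradiction settles the last subcase, and the theorem is proved.
\end{proof}

\section{The regularity radius in $\R^3$}
\label{main}

We can now combine the results of the last two sections.

\begin{theorem}\label{thm:main}
Every Delone set $X$ in $\R^3$ with $N(6R)=1$ is a regular system. Consequently, $\hat\rho_3=6R$.
\end{theorem}

\begin{proof}
Suppose that $X$ is not regular, and consider the indices $[S_X(2R):S_X(4R)]$ and $[S_X(4R):S_X(6R)]$. Neither equals $1$, by Theorem~\ref{thm:local}, and neither equals $2$, by Theorem~\ref{thm:index2}. So the order of $S_X(2R)$ is divisible by a product of two integers that are both at least $3$. None of the numbers $1,2,3,4,5,6,8,10$ has this property. By Theorem~\ref{thm:list}, the group $S_X(2R)$ is therefore $D_{3h}$ or $D_{5h}$, and this contradicts Theorem~\ref{thm:Dnh}.

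Thus $\hat\rho_3\le6R$. The reverse inequality is Theorem~\ref{thm:lower}.
\end{proof}

\section{Concluding remarks}

Table~\ref{tab:groups} shows the groups of Theorem~\ref{thm:list} for which the radius given in~\cite{DGLSS} has been lowered. We do not claim that $6R$ is optimal for each of these groups separately. The proofs above use no computer calculation, but the exclusion of $D_{4d}$ in Theorem~\ref{thm:list} relies on a numerical optimization carried out in~\cite{DGLSS}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
$S_X(2R)$ & Earlier bound & New bound & Reference\\ \hline
$C_4$, $S_4$, $C_{2v}=D_{1h}$, $D_2$ & $8R$ & $6R$ & Theorem \ref{thm:index2}\\ \hline
$C_{nh}$, $C_{nv}$, $D_n$ $(n=3,5)$ & $8R$ & $6R$ & Theorem \ref{thm:index2}\\ \hline
$C_{4v}$, $D_4$, $D_{2d}$ & $10R$ & $6R$ & Theorem \ref{thm:index2}\\ \hline
$D_{3h}$, $D_{5h}$ & $10R$ & $6R$ & Theorem \ref{thm:Dnh}\\ \hline
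\end{tabular}
\medskip
\caption{Cluster radii whose equivalence guarantees regularity.}
\label{tab:groups}
\end{table}

It is conjectured in~\cite{DGLSS} that $S_X(2R)$ never contains a rotation of order $5$ when $N(2R)=1$. Our proof bypasses this conjecture and does not decide it.

The lower bound $\hat\rho_d\ge2dR$ of~\cite{LowerBound} is now known to be sharp for $d=1,2,3$, and it is natural to ask whether it is sharp for $d=4$. The construction of the layers and their sides in Lemmas~\ref{lem:link}--\ref{lem:sides} does not depend on the dimension. What is special to $\R^3$ is the short list of groups in Theorem~\ref{thm:list}, and the fact that the symmetries of a layer are governed by a plane point group. For conjectures on the growth of $\hat\rho_d$, see~\cite{DGSS}.

\end{document}
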